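\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Selection of solutions to cross-diffusion systems]{A selection principle for cross-diffusion systems with advection, and its failure for three species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study populations on the real line that share the pressure $p(s)$, $p'(s)=s^{\alpha-2}$, and are carried by different drifts. Weak solutions are known not to be unique. For two species and $0<\alpha\le1$, we prove that a local entropy condition selects exactly one of them, for all bounded integrable data, with vacuum allowed. The selected solution depends continuously on the data and is the limit of the whole vanishing viscosity family. The restriction to two species is sharp. For every $\alpha>0$, we construct a three-species problem with smooth time-dependent drifts that has two admissible solutions. They differ in a region where the total density is almost constant.
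\end{abstract}

\maketitle

\section{Introduction}

Populations that move away from crowded regions are commonly described by the cross-diffusion equations of Busenberg and Travis \cite{BT} and Gurtin and Pipkin \cite{GP}. If each population also follows its own drift, one arrives at
\begin{equation}\label{sys}
\p_t\rho_i=\p_x(\rho_i\,\p_xp(s))-\p_x(\rho_i\,b_i)\quad\text{in }(0,T)\times\R,\qquad \rho_i(0)=\rho_i^0,
\end{equation}
where $s=\sum_i\rho_i$ and $p'(s)=s^{\alpha-2}$ with $\alpha>0$. For two species we write $(u,v)=(\rho_1,\rho_2)$. Only the total density diffuses, so the individual densities can have sharp interfaces.

The existence theory for two species is recent. After \cite{KM} for ordered data and \cite{MP1,ES,MP2} for $\alpha\le1$, Skrzeczkowski \cite{Skr} obtained weak solutions for all $\alpha>0$ as subsequential vanishing viscosity limits. Segregated solutions were built in \cite{SS}, and higher dimensions are treated in \cite{MM}.

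Uniqueness fails. Carrillo, J\"ungel, Skrzeczkowski and Yao \cite{CJSY} took $b_1=1$, $b_2=-1$ and compactly supported segregated data, and found one segregated and infinitely many mixing solutions. Elbar and Parker \cite{EP} proved non-uniqueness independently. The authors of \cite{CJSY} ask for an additional condition that singles out one solution. Parker \cite{Par} then observed that $u/s$ obeys a scalar conservation law in mass coordinates, and proved an Ole\u{\i}nik estimate for viscous limits on a bounded interval. He suggested that the associated entropy condition should characterize a unique solution, and left this for later work. The difficulty is that the flux of this conservation law depends on the solution itself and degenerates at vacuum.

We answer the question of \cite{CJSY} for $\alpha\le1$, and we show that the answer changes when a third species is added. Throughout, $\Phi(s)=s^\alpha/\alpha$, and we assume
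\begin{equation}\label{ass}
\begin{gathered}
0\le\rho_i^0\in L^1(\R)\cap L^\infty(\R),\qquad m:=\textstyle\int_\R s^0\dd x>0,\\
b_i\in C_b([0,T]\times\R),\qquad \sup_t\|\p_xb_i(t)\|_{L^1\cap L^\infty}<\infty.
\end{gathered}
\end{equation}

\begin{Def}
A {\em weak solution} consists of nonnegative $\rho_i\in L^\infty(0,T;L^1\cap L^\infty(\R))$ with $\p_x\Phi(s)\in L^2((0,T)\times\R)$ that satisfy \eqref{sys} against test functions in $C_c^\infty([0,T)\times\R)$. The product $\rho_i\,\p_xp(s)$ means $(\rho_i/s)\,\p_x\Phi(s)$, and is zero where $s=0$.
\end{Def}

Let $U_i(t,x)=\int_{-\infty}^x\rho_i(t,\xi)\dd\xi$ and $S=\sum_iU_i$. For two species we write $(U,V)=(U_1,U_2)$. We use $y=S(t,x)\in[0,m]$ as a coordinate and define
\begin{equation}\label{defW}
W_i(t,S(t,x))=U_i(t,x),\qquad k(t,S(t,x))=\big(s\,(b_1-b_2)\big)(t,x).
\end{equation}
By Lemma \ref{lem:basic}, these functions are well defined and continuous for $t>0$. Each $W_i$ is nondecreasing and $1$-Lipschitz in $y$, and $\p_yW_i$ is the fraction $\rho_i/s$. Put $f(r)=(r(1-r))_+$.

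\begin{Def}\label{def:adm}
A weak solution $(u,v)$ is {\em admissible} if $W=W_1$ is a viscosity solution \cite{CL} of
\begin{equation}\label{HJ}
\p_tW+k\,f(\p_yW)=0\quad\text{in }(0,T)\times(0,m).
\end{equation}
That is, for $\varphi\in C^1$, the quantity $\p_t\varphi+kf(\p_y\varphi)$ is nonpositive at local maxima of $W-\varphi$ and nonnegative at local minima.
\end{Def}

Equation \eqref{HJ} is the integrated form of the conservation law in \cite{Par}. The same flux $f$ appears in Otto's relaxation of gravity-driven porous media flow \cite{Otto}. Our first main result is the following.

\begin{thm}\label{thm:two}
Consider two species and assume \eqref{ass}. An admissible solution exists for every $\alpha>0$. If $0<\alpha\le1$, it is unique.
\end{thm}

No positivity, continuity or moment condition is imposed on the data, and $b_1-b_2$ may vanish and change sign. The theorem identifies the limit of the viscous system
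\begin{equation}\label{visc}
\p_t\rho_i^\eps=\p_x(\rho_i^\eps\,\p_xp(s^\eps))-\p_x(\rho_i^\eps\,b_i)+\eps\,\p_x^2\rho_i^\eps.
\end{equation}
We consider nonnegative weak solutions $\rho_i^\eps\in L^2(0,T;H^1(\R))$ of \eqref{visc} with
\begin{equation}\label{vbound}
\sup_\eps\Big(\|s^\eps\|_{L^\infty(0,T;L^1\cap L^\infty)}+\|\p_x\Phi(s^\eps)\|_{L^2((0,T)\times\R)}\Big)<\infty.
\end{equation}
For two species, time-independent $b_i\in W^{1,\infty}(\R)$ and data as in \eqref{ass} with finite first moments, the viscous solutions of \cite{Skr} have these properties, and their first moments are uniformly bounded \cite[Proposition 3.1]{Skr}.

\begin{cor}\label{cor}
Let $0<\alpha\le1$ in Theorem \ref{thm:two}. As $\eps\to0$, every family of solutions to \eqref{visc}--\eqref{vbound} with data $(u^0,v^0)$ converges to the admissible solution. The densities converge weakly$^*$ in $L^\infty$ and their primitives converge uniformly. Admissible solutions converge in the same sense if their data converge in $L^1$ and stay bounded in $L^\infty$.
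\end{cor}

For three species we only need a situation in which the meaning of admissibility is forced. Suppose that $b_3=0$ and that, at each time, $b_1$ or $b_2$ vanishes. Two species with equal drifts can be added, in \eqref{sys} as well as in \eqref{visc}. We therefore call a weak solution {\em admissible} if $(\rho_1,\rho_2+\rho_3)$ is admissible on every time interval where $b_2=0$, and $(\rho_2,\rho_1+\rho_3)$ is admissible on every time interval where $b_1=0$.

\begin{thm}\label{thm:three}
Let $\alpha>0$. There exist $T>0$, drifts $b_1,b_2\in C^\infty([0,T])$ independent of $x$, with $b_1b_2\equiv0$ and $b_3=0$, and segregated data with $s^0=\mathbf 1_{[-2,2]}$, such that \eqref{sys} has two admissible solutions. Both satisfy $|s-1|\le10^{-2}$ on $[0,T]\times[-1,1]$, and they differ on this set.
\end{thm}

\begin{rem} We comment on the scope of these results.
\begin{itemize}
\item[i)] The segregated solution of \cite{CJSY} has $W=\min(y,m/2)$. Testing the corner with slope $\frac12$ shows that it can be admissible only as long as $s(t,0)=0$. The centre-of-mass identity in \cite{CJSY} shows that this fails before the gluing times used there. So, for every $\alpha>0$, Definition \ref{def:adm} rejects the segregated and the glued solutions. It accepts the viscous limit by Proposition \ref{prop:stab}.
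\item[ii)] For $\alpha\le1$, each solution in Theorem \ref{thm:three} is the only admissible continuation of its own state at any positive time. Both are also limits of uniquely solvable problems whose data converge in $L^1$ and whose drifts converge in $C^\infty$; see Remark \ref{rem:last}. Hence no choice of admissible solutions can depend continuously on the data and drifts.
\item[iii)] We do not settle uniqueness for two species when $\alpha>1$. The drifts in Theorem \ref{thm:three} depend on time, and we do not claim that the viscous family diverges in that example.
\end{itemize}
\end{rem}

We outline the proofs. Let $d$ be the uniform distance between the primitives of two solutions. Comparison for \eqref{HJ} bounds the growth of $d$ by the distance between the coefficients $k$, which appears to cost a derivative. The parabolic equation for $s$ recovers this derivative up to a logarithm, and Osgood's lemma concludes, as in Yudovich's theorem \cite{Yud}. The main work is to make this uniform as $s\to0$. We use a maximum principle for the second primitive of $s$, followed by local estimates on cylinders adapted to the size of $s$.

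With three species, moving species 1 does not commute with moving species 2. When the commutator of these moves is repeated, a light block of one species pushes a heavier block of the other to the right or to the left, according to which side of it the light block lies on. This passes one bit of information to a scale one hundred times larger. Infinitely many such steps accumulate at $t=0$, and the data do not determine the bit. Cascades issuing from scale zero are known from linear transport \cite{Dep}, and smooth oscillating coefficients are known to destroy uniqueness for weakly hyperbolic equations \cite{CJS}. Here the drifts are mere translations, and the amplification is a nonlinear effect.

\section{Proofs of Theorem \ref{thm:two}, Corollary \ref{cor}, and Theorem \ref{thm:three}}

The fluxes of a weak solution are in $L^2$, so \eqref{sys} can be integrated from $-\infty$:
\begin{equation}\label{prim}
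\p_tU_i=\frac{\rho_i}{s}\,\p_x\Phi(s)-b_i\rho_i,\qquad \p_tS=\p_x\Phi(s)-sg,\qquad |g|\le B:=\max_i\|b_i\|_\infty.
\end{equation}
If $\chi_\lambda$ is a mollifier in $x$ of width $\lambda$, it follows that
\begin{equation}\label{avg}
|\chi_\lambda*U_i(t,x)-\chi_\lambda*U_i(t',x)|\le C\big(|t-t'|/\lambda\big)^{1/2}+C|t-t'|/\lambda.
\end{equation}
The same holds for \eqref{visc}--\eqref{vbound}. Recall that $U_i$ is monotone and Lipschitz in $x$. Small $\lambda$ thus gives a uniform modulus of continuity for $U_i$. Large $\lambda$ gives conservation of mass and tightness, uniformly in $t$.

\begin{lem}\label{lem:basic}
Let $\alpha>0$. Let $0\le s\in L^\infty(0,T;L^1\cap L^\infty)$, with $\p_x\Phi(s)\in L^2$, solve the second equation in \eqref{prim}. Then
\begin{equation}\label{apriori}
s\le K:=\max\{2\|s^0\|_\infty,(C_\alpha Bm)^{1/\alpha}\},\qquad \|\p_x\Phi(s)\|_{L^2}\le C(\alpha,K,B,m,T).
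\end{equation}
Moreover, $s$ is locally H\"older continuous for $t>0$. The function $k$ in \eqref{defW} is continuous on $(0,T]\times[0,m]$ and vanishes at $y=0,m$. For a weak solution, $W_i$ is continuous on $[0,T]\times[0,m]$.
\end{lem}

\begin{proof}
The bounds \eqref{apriori} are proved in Appendix \ref{appA}. Local weak solutions $0\le s\le K$ of $\p_ts=\p_x^2\Phi(s)-\p_x(sg)$ satisfy interior H\"older estimates that depend only on $\alpha$, $B$, $K$ and the distance to the parabolic boundary. See \cite[Chapter III]{LSU} for $\alpha=1$, \cite[Appendix B]{DGV} for $\alpha<1$, and \cite[Theorem 4.1]{KZ} for $\alpha>1$.

With tightness, this shows that $s$ extends continuously by zero to the compact set $[t_1,T]\times[-\infty,\infty]$, for any $t_1>0$. The map $(t,x)\mapsto(t,S)$ from this set onto $[t_1,T]\times[0,m]$ is continuous, hence a quotient map. On each fibre that is not a point, $s$ vanishes and $U_i$ is constant. So $k$ and $W_i$ are well defined and continuous. For $W_i$ we may take $t_1=0$.
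\end{proof}

We extend $k$ by zero, and $W_i$ by constants, to all $y\in\R$. We first show that limits of viscous or admissible solutions are admissible.

\begin{proposition}\label{prop:stab}
Let $\alpha>0$ and assume \eqref{ass}. Let $(u_n,v_n)$ satisfy the bounds \eqref{vbound} uniformly in $n$, and let the primitives of their data converge uniformly to those of $(u^0,v^0)$. Assume one of the following:
\begin{itemize}
\item[(a)] $(u_n,v_n)$ solves \eqref{visc} with $\eps=\eps_n\to0$;
\item[(b)] $(u_n,v_n)$ is a weak solution with uniformly bounded drifts $b_i^n\to b_i$ locally uniformly. On each interval of a finite partition of $[0,T]$, depending on $n$, the drifts satisfy \eqref{ass} and the solution is admissible.
\end{itemize}
Then, along a subsequence, the primitives converge uniformly to those of an admissible solution.
\end{proposition}

\begin{proof}
\underline{Step 1: Compactness.} By \eqref{avg}, we may assume that $U_n\to U$ and $V_n\to V$ uniformly. Since the $W_n$ are $1$-Lipschitz in $y$, also $W_n\to W$ uniformly.

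Bounded densities with $\|\p_x\Phi(s)\|_{L^2(\R)}\le A$ share a modulus of continuity. Two of them are therefore uniformly close if their primitives are. By Chebyshev's inequality, $t\mapsto s_n(t)\in L^\infty(\R)$ is Cauchy in measure. Along a subsequence, $s_n(t)\to s(t)$ uniformly for a.e.\ $t$. In the limit,
\begin{equation}\label{Seq}
\p_tS=\p_x\Phi(s)-b_1u-b_2v,
\end{equation}
so Lemma \ref{lem:basic} applies to $s$. We have
\[
|k_n(t,S_n)-k(t,S_n)|\le|s_n(b_1^n-b_2^n)-s(b_1-b_2)|+|k(t,S)-k(t,S_n)|.
\]
Hence $\delta_n(t):=\|k_n(t)-k(t)\|_\infty$ tends to zero a.e.\ and in $L^1(0,T)$.

\underline{Step 2: The equation for $W$.} Suppose that $W-\varphi$, with $\varphi$ smooth, has a strict local maximum at a point where $\p_t\varphi+kf(\p_y\varphi)>0$. Take a small closed rectangle around that point on which this inequality holds. For large $n$, the function
\[
z_n=W_n-\varphi-\int_0^t\delta_n\dd\tau
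\]
has a larger maximum in the rectangle than on its boundary.

In case (b), the maximum point gives $\p_t\varphi+\delta_n+k_nf(\p_y\varphi)\le0$, which is impossible. Here we use the standard fact that viscosity inequalities also hold at the final time of each interval.

In case (a), $s_n$ is continuous and positive for $0<t<T$. This follows from the linear theory \cite{AS} if $\alpha\ge1$, and from the results of \cite{DGV} recalled in Appendix \ref{appB} if $\alpha<1$. We can thus change variables locally. With $r=u_n/s_n=\p_yW_n$, we get
\[
\p_tW_n=\p_tU_n-r\,\p_tS_n=-k_nf(r)+\eps_ns_n\p_xr=-k_nf(\p_yW_n)+\eps_ns_n^2\,\p_y^2W_n,
\]
and $\p_tW_n,\p_y^2W_n\in L^2_{\rm loc}$. For large $n$ this yields $\p_tz_n-\eps_ns_n^2\,\p_y^2z_n\le C|\p_yz_n|$ a.e.\ in the rectangle. This contradicts the maximum principle for strong solutions, which in one space dimension holds in $W^{2,1}_{2,\rm loc}\cap C$ \cite[Theorem 7.1]{Lie}.

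Minima are treated in the same way. So $W$ solves \eqref{HJ} in the viscosity sense.

\underline{Step 3: The limit is a weak solution.} Since $kf$ is bounded, $W$ is Lipschitz and satisfies \eqref{HJ} a.e. We differentiate $U=W(t,S)$ by mollifying $W$. On $\{s>0\}$, preimages of null sets under $(t,x)\mapsto(t,S)$ are null. There, \eqref{Seq} gives, with $r=u/s$,
\[
\p_tU=-s(b_1-b_2)\,r(1-r)+r\,\p_tS=r\,\p_x\Phi(s)-b_1u.
\]
On $\{s=0\}$ we have $\p_tS=0$ a.e. The mollifications of $\p_tW$ tend to zero there, because $|\p_tW|\le|k|$ and $k$ is continuous. Hence $\p_tU=0$ a.e.\ on this set. Thus \eqref{prim} holds for $U$, and by subtraction for $V$.
\end{proof}

The next estimate is the core of the uniqueness proof. It does not use admissibility. We write $\omega(d)=d\log(e+1/d)$, with $\omega(0)=0$.

\begin{proposition}\label{prop:key}
Let $0<\alpha\le1$, and let $(u,v)$, $(\tilde u,\tilde v)$ be weak solutions with the same data and drifts. Put
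\[
d(t)=\sup_{\tau\le t}\big(\|U(\tau)-\tilde U(\tau)\|_\infty+\|V(\tau)-\tilde V(\tau)\|_\infty\big).
\]
Then, for $0<t\le\min(1,T/2)$,
\begin{equation}\label{key}
\|S(t)-\tilde S(t)\|_\infty\le C\sqrt t\,d(t),\qquad\|k(t)-\tilde k(t)\|_\infty\le C\omega(d(t)).
\end{equation}
\end{proposition}

\begin{proof}
\underline{Step 1: The second primitive.} Let $M=\int_{-\infty}^x(b_1u+b_2v)\dd\xi$ and $F=\tilde M-M$. The function $F$ is continuous and $|\p_xF|\le C$. Integration by parts and \eqref{ass} give $|F(t,x)|\le C_1d(t)$. Define the bounded function
\[
\Pi(t,x)=\int_0^t\big(\Phi(s)-\Phi(\tilde s)+F\big)\dd\tau.
\]
By \eqref{Seq}, $\p_x\Pi=S-\tilde S$ and $\p_x^2\Pi=s-\tilde s$. In particular, $\Pi\in C^{1,2}$ for $t>0$.

Let $\theta>0$ and suppose that
\[
\Pi-C_1\int_0^td(\tau)\dd\tau-2\Phi(\theta)\,t-\theta\sqrt{1+x^2}
\]
has a positive maximum. At that point $t>0$ and $s-\tilde s\le\theta$. Since $\Phi$ is concave, $\p_t\Pi\le\Phi(\theta)+C_1d$ there. The time derivative of the displayed function is then negative, which is impossible. Letting $\theta\to0$, and exchanging the two solutions, we obtain
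\begin{equation}\label{Pi}
|\Pi(t,x)|\le C_1\,t\,d(t).
\end{equation}

\underline{Step 2: The derivatives of $\Pi$.} We claim that
\begin{equation}\label{eul}
|S-\tilde S|(t,x)\le C\sqrt t\,d(t),\qquad|s-\tilde s|(t,x)\le C\omega(d(t)).
\end{equation}
For $\alpha=1$ we have $\p_t\Pi-\p_x^2\Pi=F$. The claim follows from \eqref{Pi} and Lemma \ref{lem:lin} with $D=1$ and $R=\sqrt t/2$.

Let $\alpha<1$. Take $R=c\sqrt t$ and $\gamma$ from Lemma \ref{lem:har}. By symmetry, assume $s_0:=s(t,x)\ge\tilde s_0:=\tilde s(t,x)$.

If $\tilde s_0\le s_0/(2\gamma^2)$, then $s_0/(2\gamma)\le\p_x^2\Pi(t,\cdot)\le\gamma s_0$ on $[x-R,x+R]$. A second difference gives $s_0R^2\le C\|\Pi(t)\|_\infty$, so $s_0\le Cd(t)$. Taylor's formula gives $|\p_x\Pi(t,x)|\le C(\|\Pi(t)\|_\infty/R+Rs_0)$. This proves \eqref{eul}.

Otherwise, put $D=\tilde s_0^{\alpha-1}\ge K^{\alpha-1}$. On the cylinder $Q(R,D)$ of Appendix \ref{appB}, both $s/s_0$ and $\tilde s/s_0$ lie between positive constants. After rescaling to the unit cylinder, they solve uniformly parabolic equations in divergence form with drifts bounded by $BR/D\le C$. So they are uniformly H\"older continuous on the half cylinder \cite[Chapter III]{LSU}. We have
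\[
\p_t\Pi-a\,\p_x^2\Pi=F,\qquad a=\int_0^1\Phi'(\lambda s+(1-\lambda)\tilde s)\dd\lambda,
\]
and Lemma \ref{lem:lin} applies on $Q(R/2,D)$. With \eqref{Pi} and $1/D\le C$, it gives \eqref{eul}.

\underline{Step 3: Passage to mass coordinates.} Given $y\in(0,m)$, choose $x,\tilde x$ with $y=S(t,x)=\tilde S(t,\tilde x)$. Then
\[
|k-\tilde k|(t,y)\le C\big(|s(t,x)-s(t,\tilde x)|+s(t,x)\min(1,|x-\tilde x|)+|s-\tilde s|(t,\tilde x)\big).
\]
By \eqref{eul}, $|S(t,x)-S(t,\tilde x)|\le C\sqrt t\,d(t)$. Lemma \ref{lem:mod} with $\eta=Cd(t)$ bounds the first two terms by $C\omega(d(t))$, and \eqref{eul} bounds the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
\underline{Step 1: Existence.} For time-independent drifts and data with finite first moments, apply Proposition \ref{prop:stab}(a) to the viscous solutions of \cite{Skr}. The limit is admissible and has finite first moments. In general, truncate the data to $[-n,n]$, freeze the drifts on time intervals of length $T/n$, and concatenate such solutions. The bounds \eqref{apriori} are uniform in $n$, so Proposition \ref{prop:stab}(b) applies.

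\underline{Step 2: Uniqueness.} Take two admissible solutions and let $t_*=\min(1,T/2)$. We claim that, with $C$ from \eqref{key},
\begin{equation}\label{Wcomp}
\|W(t)-\tilde W(t)\|_\infty\le C\int_0^t\omega(d(\tau))\dd\tau\qquad(t<t_*).
\end{equation}
Suppose that $W-\tilde W$ exceeds this bound somewhere. For small $\theta>0$, maximize
\[
W(t,y)-\tilde W(t',y')-C\int_0^t\omega(d(\tau))\dd\tau-\frac{\theta}{t_*-t}-\frac{|t-t'|^2+|y-y'|^2}{\lambda}.
\]
The functions $W$ and $\tilde W$ agree at $t=0$ and at $y=0,m$. Hence, along a sequence $\lambda\to0$, both points converge to one interior point. The two viscosity inequalities involve the same slope in $y$. Subtracting them and using the continuity of $k,\tilde k$, we obtain $\theta t_*^{-2}+C\omega(d)\le\frac14|k-\tilde k|$ at the limit point. This contradicts \eqref{key}, and \eqref{Wcomp} follows by symmetry.

Both $|U-\tilde U|$ and $|V-\tilde V|$ are at most $\|W-\tilde W\|_\infty+\|S-\tilde S\|_\infty$. Thus
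\[
d(t)\le C\int_0^t\omega(d(\tau))\dd\tau+C\sqrt t\,d(t).
\]
For small $t$ the last term is absorbed. Since $\int_0^1\mathrm{d}r/\omega(r)=\infty$, Osgood's lemma gives $d=0$ near $t=0$. The argument can be restarted at any time $t<T$ up to which the solutions agree. As $d$ is continuous, $d(T)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Proposition \ref{prop:stab} and \eqref{apriori}, every sequence of either kind has a subsequence converging to an admissible solution. This solution is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We fix
\[
\ell_j=100^{-j},\qquad J=10^{20},\qquad\mu=\frac{100}{8J},\qquad m_j=\mu\ell_j,\qquad\eta=10^{-28}.
\]
Note that $Jm_{j+1}=\ell_j/8$ and $4\sqrt\mu\,\ell_{j-1}\le\ell_{j+3}$. Let $T=1/n_0$, where the integer $n_0$ is large depending on $\alpha$.

\underline{Step 1: Data and drifts.} For $j\ge n_0$, {\em block $j$} is the interval $[\ell_j,\ell_j+m_j]$ filled with density one. It consists of species $i(j)$, where $i(j)=1$ for odd $j$ and $i(j)=2$ for even $j$. Species 3 fills the rest of $[-2,2]$.

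Fix a smooth function of integral one that is positive on $(0,1)$ and zero elsewhere. A {\em move} $(i,h)$ is a time interval on which $b_i$ is a rescaled multiple of this function with $\int b_i\dd t=h$, and the other drifts vanish. For $n\ge n_0$, {\em stage $n$} is the interval $[\frac1{n+1},\frac1n]$, so stages with larger index come first. It consists of $4J+2$ moves of equal duration. With $\mathsf a=i(n+2)$ and $\mathsf b=i(n+1)$, these are:
\begin{itemize}
\item the opening move $(\mathsf a,\ell_{n+1}-\ell_{n+2})$;
\item $J$ repetitions of the cycle $(\mathsf a,\frac{\ell_n}4)$, $(\mathsf b,\frac{\ell_n}4)$, $(\mathsf a,-\frac{\ell_n}4)$, $(\mathsf b,-\frac{\ell_n}4)$;
\item the closing move $(\mathsf a,\ell_{n+2}-\ell_{n+1})$.
\end{itemize}
In stage $n$ we have $|b_i^{(l)}|\le C_l\,n^{2l+2}\ell_n$. So the $b_i$ are smooth on $[0,T]$, flat at $t=0$, and bounded by $1$ if $n_0$ is large. The functions $H_i(t)=\int_0^tb_i\dd\tau$ vanish between stages, and $0\le H_i\le0.26\,\ell_n$ in stage $n$.

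We shift the mass coordinate to $y=S-2$, so that $y=x$ on $[-2,2]$ initially. Any total density with datum $s^0$, extended by $1$ to negative times, is a local weak solution in $(-1,T)\times(-2,2)$. By the interior H\"older estimate in Lemma \ref{lem:basic} and by \eqref{avg}, we can take $n_0$ so large that all weak solutions with this $s^0$ and $B\le1$ satisfy
\begin{equation}\label{near1}
|s-1|\le\eta\quad\text{and}\quad|y-x|\le\tfrac12\qquad\text{for }|x|\le\tfrac32,\ t\le T.
\end{equation}
In particular, $|s-1|\le\eta$ where $|y|\le1$.

\underline{Step 2: Approximate solutions and two rules of motion.} Fix $\sigma\in\{-1,1\}$ and $N\ge n_0$. Set the drifts to zero before stage $N$, and shift block $N+2$ in the data by $\sigma\ell_{N+2}/8$, keeping $s^0$ unchanged. We solve this problem one move at a time, regarding the initial interval as a move with $h=0$.

In a move of species $i'$, take an admissible solution, given by Theorem \ref{thm:two}, for $\rho_{i'}$ and the sum of the other two species. Let $Z$ be the primitive of that sum. At the start of the move, $U_i=G_i(Z)$ for $i\ne i'$, with $G_i$ nondecreasing and $1$-Lipschitz. We define $U_i$ by the same formula during the move. By the chain rule, \eqref{prim} holds.

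For $i=1,2$, the position of the mass label $a>0$ is
\[
Y_i(t,a)=\min\{y:W_i(t,y)\ge a\}.
\]
Block $j$ consists of the labels $a_{j+2}<a\le a_j$ of species $i(j)$, where $a_j=\sum_{l\ge0}m_{j+2l}\le2m_j$. The relation $W_i=G_i(y+2-W_{i'})$ gives the first rule:
\begin{equation}\label{passive}
Y_i(t,a)-W_{i'}(t,Y_i(t,a))\quad\text{is constant during a move of species }i'\ne i.
\end{equation}

A block spreads under its own moves, but the spreading is reversible. To record this, in stage $n$ and for $j\le n+2$, $i=i(j)$, put $\tau^\pm=\ell_{j-2}\pm H_i\in[\frac12\ell_{j-2},2\ell_{j-2}]$ and
\[
E_j^+=\sup_{a\le a_j}\Big(Y_i+2\sqrt{\tau^+(a_j-a)}\Big),\qquad
E_j^-=\inf_{a>a_{j+2}}\Big(Y_i-2\sqrt{\tau^-(a-a_{j+2})}\Big).
\]
Block $j$ lies in $[E_j^-,E_j^+]$. The second rule concerns a move $(i,h)$ on $[t_0,t_1]$ and a number $|c_0|\le\frac14$:
\begin{equation}\label{active}
\begin{aligned}
E_j^+(t_0)\le c_0&\ \Longrightarrow\ E_j^+(t_1)\le c_0+h+\eta|h|,\\
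E_j^-(t_0)\ge c_0&\ \Longrightarrow\ E_j^-(t_1)\ge c_0+h-\eta|h|.
\end{aligned}
\end{equation}
To prove it, note that $E_j^+\le c$ and $E_j^-\ge c$ are equivalent, respectively, to
\[
W_i\ge\phi^+:=a_j-\frac{(c-y)_+^2}{4\tau^+}\qquad\text{and}\qquad W_i\le\phi^-:=a_{j+2}+\frac{(y-c)_+^2}{4\tau^-}.
\]
Let $c(t_0)=c_0$ and $\dot c=b_i\pm\eta|b_i|$. With $r=\p_y\phi^\pm$, a direct computation gives
\[
\p_t\phi^\pm+s\,b_i\,r(1-r)=(s-1)\,b_i\,r(1-r)\mp\eta|b_i|\,r.
\]
Suppose that $\pm(\phi^\pm-W_i)-\theta(t-t_0)$ has a positive maximum for some $\theta>0$. It is attained with $t>t_0$ and $|y|<2$. There $r\in[0,1]$, because $0\le\p_yW_i\le1$. Since $\tau^\pm$ and the mass of species $i$ are small, either $r=0$ or $|y|\le1$. By \eqref{near1}, the right-hand side above is nonpositive for $\phi^+$ and nonnegative for $\phi^-$. This contradicts the viscosity inequality and proves \eqref{active}.

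\underline{Step 3: The expected motion.} At the start and end of each move of stage $n$, we define for $j\le n+2$ an interval $I_j=[c_j-e_j,c_j+e_j]$. At the start of stage $N$, $c_j$ is the left end of block $j$ and $e_j=\ell_{j+3}$. A move $(i(j),h)$ adds $h$ to $c_j$ and $\eta|h|$ to $e_j$. In stage $n$, the only other changes are the following.
\begin{itemize}
\item If $\sigma=1$, the third move of each cycle adds $m_{n+2}$ to $c_{n+1}$, and the fourth adds $m_{n+1}$ to $c_{n+2}$.
\item If $\sigma=-1$, the first move of each cycle subtracts $m_{n+2}$ from $c_{n+1}$, and the second subtracts $m_{n+1}$ from $c_{n+2}$.
\item Within the cycles, each move of $\mathsf a$ adds $2m_{n+4}$ to $e_{n+1}$, and each move of $\mathsf b$ adds $2m_{n+3}$ to $e_{n+2}$. The opening and closing moves each add $2m_{n+2}$ to $e_{n+1}$.
\end{itemize}
Since $Jm_{n+2}=\ell_{n+1}/8$,
\begin{equation}\label{bit}
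c_{n+1}=(1+\sigma/8)\,\ell_{n+1}\quad\text{at the end of stage }n.
\end{equation}
Hence $c_{n+2}=(1+\sigma/8)\,\ell_{n+2}$ at the start of every stage $n\le N$. After the opening move and $q$ cycles,
\[
c_{n+2}-c_{n+1}=\sigma\Delta_q,\qquad\Delta_q=\ell_{n+2}/8+q(m_{n+1}-m_{n+2})\le0.13\,\ell_n.
\]
During the next cycle, $|c_{n+2}-c_{n+1}|\ge\min(\Delta_q,\ell_n/10)$ at the end of each move. The difference changes sign exactly in the two moves named in the first or second item.

The contributions $\eta|h|$ up to the end of stage $n$ total at most $2\eta J\ell_n\le\ell_{n+2}/1000$. Also $4Jm_{n+4}=\ell_{n+3}/2$. So in stage $n$, when $q$ cycles are complete,
\[
e_j\le\frac{\ell_j}{100}\ \ (j\le n),\qquad e_{n+1}\le\frac{\ell_{n+2}}{100},\qquad e_{n+2}\le\frac{\ell_{n+2}}{100}+4q\,m_{n+3}\le\ell_{n+2}.
\]
Consequently, at the start and end of every move of stage $n$,
\begin{equation}\label{sep}
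\begin{gathered}
I_j\subset[0.99\,\ell_j,1.3\,\ell_j]\ \ (j\le n),\qquad I_{n+1}\cup I_{n+2}\subset[-0.4\,\ell_n,0.4\,\ell_n],\\
\operatorname{dist}(I_{n+1},I_{n+2})\ge\ell_{n+2}/10.
\end{gathered}
\end{equation}

\underline{Step 4: The blocks follow the expected motion.} We prove by induction over the moves that, in stage $n$,
\begin{equation}\label{ind}
c_j-e_j\le E_j^-,\qquad E_j^+\le c_j+e_j\qquad(n_0\le j\le n+2).
\end{equation}
First, heavier blocks do not affect the bound on $E_j^-$. If a block $l\le j-2$ of the same species lies in $I_l$, its labels satisfy
\begin{equation}\label{heavy}
Y_i-2\sqrt{\tau^-a}\ge(0.99-4\sqrt\mu)\,\ell_l>c_j.
\end{equation}
Thus \eqref{ind} holds at the start of stage $N$, because $m_j+2\sqrt{\ell_{j-2}a_j}\le4\sqrt\mu\,\ell_{j-1}\le\ell_{j+3}$.

Consider a move of species $i'$ in stage $n$. For the blocks of that species, \eqref{ind} is preserved by \eqref{active}. By \eqref{sep}, we then have $0\le W_{i'}(y)\le3\mu\max(y,\ell_n)$ before and after the move. By \eqref{passive}, a label of the other species $i$ that starts at $Y$ is displaced by at most $4\mu\max(Y,\ell_n)$.

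Let $j\le n+2$ be a block of species $i$. Call a label of this species {\em near} if it starts within $\ell_{j+2}$ of $I_j$. Every label of block $j$ is near. A near label is displaced by at most $8\mu\ell_{j-2}$, so it ends within $2\ell_{j+2}$ of the new $I_j$. By \eqref{sep}, each block $l\le n+2$ of species $i'$ lies entirely on one side of it, before and after the move. The side is given by the order of $c_l$ and $c_j$. We can now read off the displacement from \eqref{passive}.
\begin{itemize}
\item If $j\le n$, then $W_{i'}=a_{j+1}$ at the label before and after the move. The label is not displaced.
\item If $\{j,l\}=\{n+1,n+2\}$, then $W_{i'}$ at the label equals $m_l+a_{l+2}$ when $c_l<c_j$, and lies in $[0,a_{l+2}]$ when $c_l>c_j$. Within the cycles, the displacement thus equals the change of $c_j$ up to an error $a_{l+2}\le2m_{l+2}$. In the opening and closing moves, it is at most $a_{n+2}\le2m_{n+2}$ in size.
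\end{itemize}
These errors are the ones added to $e_j$, and $\tau^\pm$ do not change during the move. So near labels still satisfy the bounds in \eqref{ind}.

The other labels in $E_j^-$ belong to heavier blocks $l\le n$. These are not displaced, and \eqref{heavy} applies. The other labels in $E_j^+$ start to the left of $c_j-\ell_{j+2}$. Their displacement, the change of $c_j$ and the term $2\sqrt{\tau^+a_j}$ add up to at most $9\mu\ell_{j-2}+4\sqrt\mu\,\ell_{j-1}<\ell_{j+2}$. This proves \eqref{ind}.

\underline{Step 5: Conclusion.} Take $j=n_0+1$. By \eqref{bit} and \eqref{ind}, for every $N$,
\begin{equation}\label{diff}
W_{i(j)}(T,\ell_j)\le a_j-m_j\ \text{ if }\sigma=1,\qquad W_{i(j)}(T,\ell_j)\ge a_j\ \text{ if }\sigma=-1.
\end{equation}
Let $N\to\infty$. For both signs, the data converge in $L^1$ to those of Step 1. By \eqref{avg} and \eqref{apriori}, the $U_i$ and $W_i$ converge uniformly along a subsequence.

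On each move, Proposition \ref{prop:stab}(b) shows that the limit of the merged pair is admissible. The relations $U_i=G_i(Z)$ pass to the limit by the Arzel\`a--Ascoli theorem. So \eqref{prim} holds on each move, and hence on $(0,T)$, since $U_i$ is continuous on $[0,T]\times\R$ and the fluxes are in $L^2$. Viscosity solutions on adjacent time intervals can be concatenated. We obtain one admissible solution for each $\sigma$. By \eqref{near1} and \eqref{diff}, they have the stated properties.
\end{proof}

\begin{rem}\label{rem:last}
The relation $U_i=G_i(Z)$ holds during a move for {\em every} weak solution. Indeed, \eqref{prim} gives $\p_tZ\,\p_xU_i=\p_xZ\,\p_tU_i$. So $\int_\R\psi(Z)\,\p_xU_i\dd x$ is constant in time for every smooth $\psi$ supported inside the range of $Z$. For $\alpha\le1$, Theorem \ref{thm:two} therefore gives uniqueness across any finite number of moves. This covers the approximate problems of Step 2, and the limit problem started at any positive time.
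\end{rem}

\appendix

\section{Proof of the estimates \eqref{apriori}}\label{appA}

Let $\bar s=\|s\|_\infty$ and assume $\bar s>2\|s^0\|_\infty$. For $\kappa\ge\bar s/2$, put $z=(s-\kappa)_+$ and $A(\kappa)=\sup_t|\{s(t)>\kappa\}|\le m/\kappa$. Since $z\in L^2(0,T;H^1)$ and $\p_ts\in L^2(0,T;H^{-1})$, the chain rule for convex functionals \cite[Lemme 3.3]{Bre} allows us to test with $z$:
\[
\frac{\mathrm d}{\mathrm dt}\int z^2\dd x+c\,\bar s^{\,\alpha-1}\int|\p_xz|^2\dd x\le CB^2\,\bar s^{\,3-\alpha}A(\kappa).
\]
We have $z(0)=0$ and $\int z^2\le A(\kappa)^2\int|\p_xz|^2$. Hence, for $\kappa'>\kappa$,
\[
(\kappa'-\kappa)^2A(\kappa')\le\sup_t\int z^2\dd x\le CB^2\,\bar s^{\,4-2\alpha}A(\kappa)^3.
\]
Stampacchia's iteration lemma gives $A(\kappa)=0$ for $\kappa=\bar s/2+CB\,\bar s^{\,2-\alpha}A(\bar s/2)$. Thus $\bar s^{\,\alpha}\le C_\alpha Bm$.

Testing with $(\Phi(s)-\Phi(\kappa))_+$ and letting $\kappa\to0$ gives $\|\p_x\Phi(s)\|_{L^2}^2\le2\Phi(K)\,m+B^2KmT$.

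\section{Local estimates that are uniform near vacuum}\label{appB}

For a fixed point $(t,x)$, write $Q(R,D)=[t-R^2/D,t]\times[x-R,x+R]$. The first lemma is a form of the classical Dini--Schauder estimate.

\begin{lem}\label{lem:lin}
Let $\Pi\in C^{1,2}$ solve $\p_t\Pi-a\,\p_x^2\Pi=F$ in $Q(R,D)$. Assume that $F$ is continuous, $|F|\le\delta$ and $|\p_xF|\le\Lambda$. Assume that $a/D$, rescaled to the unit cylinder, has a given positive lower bound and a given H\"older norm. Then, at $(t,x)$ and with $C$ depending only on these bounds for $a/D$,
\[
|\p_x\Pi|\le C\Big(\frac{\|\Pi\|_\infty}{R}+\frac{R\delta}{D}\Big),\qquad
|\p_x^2\Pi|\le C\Big(\frac{\|\Pi\|_\infty}{R^2}+\frac\delta D\log\Big(e+\frac{R\Lambda}\delta\Big)\Big).
\]
\end{lem}

\begin{proof}
By scaling, take $R=D=1$. Extend $a$ and $F$ constantly in $x$ to the whole strip. The fundamental solution $\Gamma(t,x;\tau,\xi)$ satisfies $\int\Gamma\dd\xi=1$ and
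\[
|\p_x^l\Gamma|\le C(t-\tau)^{-(l+1)/2}e^{-c|x-\xi|^2/(t-\tau)},\qquad l\le2,
\]
by \cite[Chapter IV, \S13]{LSU}. The potential $\Pi_1=\iint\Gamma F$ thus obeys $|\Pi_1|+|\p_x\Pi_1|\le C\delta$. Since $\int\p_x^2\Gamma\dd\xi=0$, we may replace $F(\tau,\xi)$ by $F(\tau,\xi)-F(\tau,x)$ in the second derivative. This gives
\[
|\p_x^2\Pi_1|\le C\int_0^1\min(\delta,\Lambda\sqrt\tau)\frac{\mathrm d\tau}\tau\le C\delta\log(e+\Lambda/\delta).
\]
The difference $\Pi-\Pi_1$ solves the homogeneous equation, and the interior Schauder estimate applies to it.
\end{proof}

We use the time-insensitive Harnack inequality of DiBenedetto, Gianazza and Vespri for singular equations of porous medium type \cite[Chapter 6]{DGV}. In one dimension it covers all $0<\alpha<1$ and gives the following. Let $s\ge0$ be a bounded weak solution of $\p_ts=\p_x\mathcal A$, where
\[
\mathcal A\,\p_xs\ge C_0s^{\alpha-1}|\p_xs|^2-C_*^2s^{\alpha+1},\qquad|\mathcal A|\le C_1s^{\alpha-1}|\p_xs|+C_*s^\alpha.
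\]
Then $s$ is locally H\"older continuous \cite[Appendix B]{DGV}. Suppose that $s_0=s(t,x)>0$, that $C_*R\le1$, and that the equation holds for $|x'-x|\le8R$, $|t'-t|\le(8R)^2s_0^{1-\alpha}$. Then $s_0/\gamma\le s\le\gamma s_0$ for $|x'-x|\le cR$, $|t'-t|\le(cR)^2s_0^{1-\alpha}$. The constants $c,\gamma$ depend only on $\alpha,C_0,C_1$.

For $s\le K$ and $0\le\eps\le1$, the flux $\mathcal A=(s^{\alpha-1}+\eps)\p_xs-sg$ has this structure with $C_*=BK^{1-\alpha}$. Chaining the inequality at a fixed time shows that solutions of positive mass are positive everywhere for $0<t<T$.

In the last two lemmas, $s$ is the total density of a weak solution $(u,v)$ with $0<\alpha\le1$, and $0<t\le\min(1,T/2)$. Constants depend only on $\alpha,B,K$.

\begin{lem}\label{lem:har}
There are $c>0$ and $\gamma>1$ such that, with $s_0=s(t,x)$,
\[
s_0/\gamma\le s\le\gamma s_0\quad\text{on }Q(R,s_0^{\alpha-1})
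\]
in each of the following cases:
\begin{itemize}
\item[(i)] $\alpha<1$ and $R\le c\sqrt t$;
\item[(ii)] $\alpha=1$, $s_0\ge\gamma\eta$ and $R\le c\sqrt t/L$, where $0<\eta\le1$ and $L=\log(e+1/\eta)$.
\end{itemize}
\end{lem}

\begin{proof}
Case (i) follows from the inequality just recalled, since $s_0\le K$.

For (ii) we use a variant of Hamilton's logarithmic gradient bound \cite{Ham}. Let $z=s+\eta$ and let $G_\tau$ be the heat kernel. Split the convolutions at $|\xi|=2\sqrt{\tau L}$, and use $e^{-L}\le\eta\le z\le K+1$ for the tails. This gives, at any fixed time,
\begin{equation}\label{heat}
|G_\tau'|*z\le C\sqrt{L/\tau}\;G_\tau*z,\qquad|G_\tau''|*z\le C(L/\tau)\,G_\tau*z.
\end{equation}
Let $t_1=t-t/(2L)$ and $(t',x')\in Q(R,1)$. For small $c$, we have $t'-t_1\ge t/(4L)$. The function $w(\tau)=(G_{t'-\tau}*z(\tau))(x')$ satisfies
\[
|w'(\tau)|\le B\,\big(|G_{t'-\tau}'|*z(\tau)\big)(x')\le C\sqrt{L/(t'-\tau)}\;w(\tau).
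\]
Integration over $(t_1,t')$ shows that $z(t',x')$ is comparable to $(G_{t'-t_1}*z(t_1))(x')$. By \eqref{heat}, the logarithm of the latter has derivatives bounded by $CL/\sqrt t$ in $x'$ and by $CL^2/t$ in $t'$. Hence $z$ is comparable to $z(t,x)$ on $Q(R,1)$. The claim follows for large $\gamma$.
\end{proof}

\begin{lem}\label{lem:mod}
If $\eta>0$ and $|S(t,x)-S(t,x')|\le\eta\sqrt t$, then
\[
|s(t,x)-s(t,x')|+\max\{s(t,x),s(t,x')\}\min(1,|x-x'|)\le C\omega(\eta).
\]
\end{lem}

\begin{proof}
We may assume $\eta\le1$ and $s_0=s(t,x)\ge s(t,x')$. Let $L=\log(e+1/\eta)$ and let $A$ be a large constant. If $s_0\le A\eta L$, there is nothing to prove.

Otherwise, put $R=c\sqrt t/L$, $D=s_0^{\alpha-1}$ and $h=x'-x$. By Lemma \ref{lem:har}, $s$ is comparable to $s_0$ on $Q(R,D)$. For large $A$, each half of $[x-R/4,x+R/4]$ carries mass greater than $\eta\sqrt t$. Thus
\[
|h|\le R/4,\qquad s_0|h|\le C\eta\sqrt t,
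\]
which bounds the second term.

For the first term, average \eqref{prim} against a mollifier of width $R/2$ centred at $x$. This shows that the oscillation of $S$ on $Q(R,D)$ is at most
\[
Cs_0R+C\,\frac{R^2}D\Big(\frac{s_0^\alpha}R+s_0\Big)\le Cs_0R.
\]
On $Q(R/4,D)$, the function
\[
\Pi(\tau,\xi)=\int_\xi^{\xi+h}\big(S(\tau,\xi')-S(t,x)\big)\dd\xi'
\]
therefore satisfies $|\Pi|\le Cs_0R|h|\le C\eta LR^2$. Its second derivative is $s(\tau,\xi+h)-s(\tau,\xi)$. It solves $\p_\tau\Pi-a\,\p_\xi^2\Pi=F$, where $a$ is the difference quotient of $\Phi$ between these two values and $F=-\int_\xi^{\xi+h}(b_1u+b_2v)\dd\xi'$. We have $|F|\le C\eta$ and $|\p_\xi F|\le C$. As in Step 2 of Proposition \ref{prop:key}, the coefficient $a$ meets the assumptions of Lemma \ref{lem:lin}. That lemma gives $|s(t,x')-s(t,x)|\le C\eta L$.
\end{proof}

\end{document}
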